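# Incompleteness and Undecidability of the Modal Logic EK4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic $\mathbf{EK4}$ has the axioms of $\mathbf{K4}$, with replacement of equivalents in place of necessitation. The questions whether it is canonical and whether it has the finite model property go back to work of Surendonk in the 1990s. We answer both negatively by showing that $\mathbf{EK4}$ is not complete for any class of neighborhood frames, or even of complete Boolean algebras. We also show that every logic between $\mathbf{EK4}$ and $\mathbf{ECKT4}$ is undecidable. Both proofs describe neighborhoods by positive and negative bounds, as in Ding and Yang's convex semantics for bundled modalities. With suitable bounds, one box can act as an antitone modality or as a conditionally transitive normal modality.

## 1 Introduction

A modal logic is *classical* if provably equivalent formulas can be exchanged under the box. Since nothing more is assumed, these logics let us examine modal principles one at a time, and neighborhood frames are their standard semantics [2, 10]. The logic $\mathbf{EK4}$ combines two of the most familiar principles, $\Box(p\to q)\to(\Box p\to\Box q)$ and $\Box p\to\Box\Box p$. Adding necessitation turns it into $\mathbf{K4}$.

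Each of the two axioms is well understood on its own. Lewis [8] proved completeness for all logics whose axioms have no nested boxes, and Surendonk [12] strengthened this to canonicity. Van De Putte and McNamara [16] later gave explicit canonical models for $\mathbf{EK}$ and $\mathbf{ECK}$. Kopnev [7] proved the finite model property for several non-normal logics with the second axiom, including $\mathbf{E4}$.

None of these results covers the combination. Surendonk [13] showed that a logic is canonical if it has the finite model property and its axioms are *even*, that is, they never put a boxed formula in Boolean combination with a propositional letter. Both axioms of $\mathbf{EK4}$ are even, and he asked whether $\mathbf{EK4}$ has the finite model property [11]. To our knowledge, this question has remained open, together with completeness and decidability. Neighborhood-incomplete logics have been known since Gerson [5], and simpler examples have been found since [3], but they use axioms designed for the purpose.

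In this paper we settle all three questions. We exhibit a formula that is valid on every neighborhood frame for $\mathbf{EK4}$ but is not a theorem. We then reduce the halting problem to every logic between $\mathbf{EK4}$ and $\mathbf{ECKT4}$.

Our starting point is Ding and Yang's theory of bundled modalities [4]. They treat a compound expression as a single modality, and describe it by *positive* neighborhoods, on which its argument must be true, and *negative* neighborhoods, on which it must be false. This yields convex families of sets. We observe that the first axiom of $\mathbf{EK4}$ imposes convexity locally, around pairs of neighborhoods that cover the frame. A formula can therefore specify which convex families are present at a world, and which instances of the second axiom interact with them. Two other ingredients come from earlier work: the use of finite and cofinite sets to prove incompleteness [15], and the undecidability of context-free conditions on accessibility relations [1].

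Section 2 fixes the language and semantics, and Section 3 relates the first axiom to convex families. Section 4 proves incompleteness and Section 5 proves undecidability. Section 6 concludes with some open questions.

## 2 Language and Semantics

**Definition 2.1 (Language and Logics).** Formulas are given by
$$\phi::=p\mid\bot\mid\neg\phi\mid(\phi\wedge\phi)\mid\Box\phi,$$
where $p$ ranges over a countably infinite set of letters. A *classical logic* is a set of formulas that contains the tautologies and is closed under modus ponens, uniform substitution, and the rule from $\phi\leftrightarrow\psi$ to $\Box\phi\leftrightarrow\Box\psi$. The least one containing $\mathtt K$ and $\mathtt 4$ from Table 1 is $\mathbf{EK4}$. The least one containing all four axioms is $\mathbf{ECKT4}$.

**Definition 2.2 (Frames).** A *general frame* is a triple $(W,\mathcal A,N)$, where $\mathcal A$ is a field of subsets of a non-empty set $W$, and $N:W\to\wp(\mathcal A)$ is such that
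$$\Box X:=\{w\in W\mid X\in N(w)\}\in\mathcal A\quad\text{for all }X\in\mathcal A.$$
Members of $\mathcal A$ are *admissible*. The frame is *full*, or a *neighborhood frame*, if $\mathcal A=\wp(W)$. Valuations assign admissible sets to letters, and truth and validity are defined as usual.

We write $-X$ for $W\setminus X$. When a model is fixed, we identify formulas with their truth sets.

**Definition 2.3 (Partners).** Sets $X,Y\subseteq W$ are *partners* if $X\cup Y=W$. A family $\mathcal N\subseteq\mathcal A$ is *$\mathtt K$-closed* if, for all partners $X,Y\in\mathcal N$, it contains every admissible $Z$ with $X\cap Y\subseteq Z\subseteq Y$.

| | Axiom | Property of $N(w)$ |
|---|---|---|
| $\mathtt K$ | $\Box(p\to q)\to(\Box p\to\Box q)$ | it is $\mathtt K$-closed |
| $\mathtt 4$ | $\Box p\to\Box\Box p$ | $X\in N(w)$ implies $\Box X\in N(w)$ |
| $\mathtt C$ | $\Box p\wedge\Box q\to\Box(p\wedge q)$ | it is closed under binary intersections |
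| $\mathtt T$ | $\Box p\to p$ | $X\in N(w)$ implies $w\in X$ |

*Table 1: Axioms and corresponding properties.*

**Proposition 2.4.** *A general frame validates an axiom in Table 1 iff every $N(w)$ has the corresponding property.*

*Proof.* Only $\mathtt K$ needs comment. For any $X,Y,Z\subseteq W$, we have $Y=-X\cup Z$ iff $X\cup Y=W$ and $X\cap Y\subseteq Z\subseteq Y$. ∎

The formulas valid on a general frame form a classical logic. Conversely, a classical logic contains every formula valid on all its general frames. The standard proof takes the maximally consistent sets as worlds and the sets $\{\Delta\mid\phi\in\Delta\}$ as admissible sets.

A logic is *complete* if it contains every formula valid on all its full frames. It has the *finite model property* if it contains every formula valid on all its finite general frames.

Finally, by *colors* we mean formulas $p_i\wedge\bigwedge_{j\neq i}\neg p_j$, built from a finite list of letters reserved for this purpose. Distinct colors have disjoint truth sets in every model, and any pairwise disjoint admissible sets can be made their truth sets. We write colors in sans-serif.

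## 3 Convex Families and the Axiom K

In this section we fix a field $\mathcal A$ of subsets of $W$ and prove two lemmas. The first builds $\mathtt K$-closed families, and the second draws consequences from $\mathtt K$-closure. The following is the convex neighborhood semantics of [4] with a single positive neighborhood.

**Definition 3.1 (Convex Family).** For $X,Y_1,\dots,Y_k\subseteq W$, let
$$[X\mid Y_1,\dots,Y_k]=\{Z\in\mathcal A\mid X\subseteq Z\text{ and }Z\cap Y_i=\emptyset\text{ for some }i\}.$$
We call $X$ the *positive* neighborhood of this family and the $Y_i$ its *negative* neighborhoods. Inside the brackets, a singleton $\{x\}$ is written $x$.

**Lemma 3.2.** *Let $\mathcal C=[X\mid Y_1,\dots,Y_k]$, and let $\mathcal J\subseteq\mathcal A$ be such that no member of $\mathcal J$ has a partner in $\mathcal C\cup\mathcal J$. Then $\mathcal C\cup\mathcal J$ is $\mathtt K$-closed.*

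*Proof.* Partners $Z_1,Z_2\in\mathcal C\cup\mathcal J$ both lie in $\mathcal C$. If $Z_1\cap Z_2\subseteq Z\subseteq Z_2$, then $Z$ includes $X$ and is disjoint from every $Y_i$ that $Z_2$ is disjoint from. ∎

We call $\mathcal C$ the *convex part* and $\mathcal J$ the *isolated part* of such a family. Intuitively, the isolated part stores the neighborhoods that $\mathtt 4$ demands, in a place where $\mathtt K$ cannot use them.

**Lemma 3.3 (Star).** *Let $\mathcal N$ be $\mathtt K$-closed, and let $X_0,\dots,X_k\in\mathcal N$, where $X_1,\dots,X_k$ are partners of the* center *$X_0$. Then $\mathcal N$ contains every admissible $Z$ such that $X_0\cap\dots\cap X_k\subseteq Z\subseteq X_j$ for some $j\le k$.*

*Proof.* Let $I_l=X_0\cap\dots\cap X_l$. We show by induction on $l$ that $\mathcal N$ contains all admissible sets between $I_l$ and $X_0$, and all those between $I_l$ and $X_l$. This suffices, since the partners can be listed in any order.

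The case $l=0$ is trivial. For the step, $I_l\cup-X_{l+1}$ lies between $I_l$ and $X_0$, so it is in $\mathcal N$. It is a partner of $X_{l+1}$, and their intersection is $I_{l+1}$. Hence $\mathcal N$ contains all admissible sets between $I_{l+1}$ and $X_{l+1}$.

One of these sets is $I_{l+1}\cup-X_0$. It is a partner of $X_0$, and their intersection is $I_{l+1}$. Hence $\mathcal N$ also contains all admissible sets between $I_{l+1}$ and $X_0$. ∎

## 4 Incompleteness

We first give a formula whose validity follows from the existence of a fixed point. We then refute it on a general frame in which that fixed point is not admissible.

### 4.1 A Fixed-Point Argument

Let $\mathsf d,\mathsf m,\mathsf n,\mathsf v$ be four colors, and define
$$\begin{aligned}
\delta&:=\mathsf d\wedge\Box\neg\mathsf v\wedge\Box(\mathsf v\vee\mathsf m), &\quad \rho&:=\Box\sigma\wedge\Box\neg\sigma,\\
\lambda&:=\neg(\delta\wedge\Box(\neg\delta\wedge\neg\mathsf n)), & \eta&:=(\Box\delta\to\Box\bot)\wedge(\rho\to\Box\neg\delta),\\
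\mu&:=\neg(\delta\wedge\Box\neg\mathsf n), & \chi&:=\rho\wedge\Box\eta,\\
\sigma&:=\mathsf v\wedge\Box\mu\wedge\Box(\mu\to\lambda), & \mathtt{FIX}&:=\chi\to\Box(\sigma\vee\chi).
\end{aligned}$$

Intuitively, at $\delta$-worlds the bundle $\Box(\phi\wedge\neg\mathsf n)$ is antitone on a suitable range of arguments. Its negation is then monotone and has a fixed point $Z$. No formula names $Z$, but $\lambda$ and $\mu$ bound it from below and above, so $Z$ is a neighborhood of every $\sigma$-world. The remaining formulas detect its presence.

**Proposition 4.1.** *$\mathtt{FIX}$ is valid on every general frame for $\mathbf{EK4}$ in which $(\mathcal A,\subseteq)$ is a complete lattice.*

*Proof.* Fix a model on such a frame. All sets below are admissible.

*Step 1: the fixed point.* Let $x\in\delta$ and $\mathsf v\cup\mathsf m\subseteq X\subseteq Y\in N(x)$. Apply Lemma 3.3 with center $-\mathsf v$ and partners $\mathsf v\cup\mathsf m$ and $Y$. These three sets have intersection $\mathsf m$, so $X\in N(x)$.

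If $-\delta\subseteq Z$, then $\mathsf v\cup\mathsf m\subseteq Z\setminus\mathsf n$, because $\delta\subseteq\mathsf d$. Hence
$$\Phi(Z):=-(\delta\cap\Box(Z\setminus\mathsf n))$$
is a monotone map on the complete lattice of admissible supersets of $-\delta$. By the Knaster–Tarski theorem [14], it has a fixed point $Z$. Thus
$$-Z=\delta\cap\Box(Z\setminus\mathsf n),\qquad \lambda=\Phi(-\delta)\subseteq Z\subseteq\Phi(W)=\mu.\tag{1}$$

*Step 2: $\sigma\subseteq\Box Z$.* At a $\sigma$-world, the partners $\mu$ and $-\mu\cup\lambda$ are neighborhoods. By (1), $Z$ lies between their intersection and $\mu$.

*Step 3: if $x\in\rho$ and $\sigma\subseteq Y\in N(x)$, then every admissible subset of $Y$ is in $N(x)$.* This is Lemma 3.3 with center $-\sigma$ and partners $\sigma$ and $Y$, since the intersection is empty.

*Step 4: $\Box Z\subseteq\eta$.* Let $Z\in N(x)$. For the first conjunct of $\eta$, assume $\delta\in N(x)$. The sets $Z$ and $\delta$ are partners, and $Z\cap\delta\subseteq Z\setminus\mathsf n\subseteq Z$. So $Z\setminus\mathsf n\in N(x)$, and $\mathtt 4$ gives $\Box(Z\setminus\mathsf n)\in N(x)$.

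By (1), $\Box(Z\setminus\mathsf n)$ is also a partner of $Z$, and $Z\cap\delta\cap\Box(Z\setminus\mathsf n)=\emptyset$. Lemma 3.3 with center $Z$ gives $\emptyset\in N(x)$.

For the second conjunct, assume $x\in\rho$. Since $\sigma\subseteq\mathsf v\subseteq-\delta\subseteq Z$, Step 3 gives $-\delta\in N(x)$.

*Step 5: conclusion.* Let $x\in\chi$. By Steps 2 and 4, $\sigma\subseteq\Box Z\subseteq\eta\in N(x)$, so $\Box Z\in N(x)$ by Step 3. As $x$ was arbitrary, $\chi\subseteq\Box\Box Z$. By $\mathtt 4$, we also have $\sigma\subseteq\Box\Box Z$ and $\Box\Box Z\in N(x)$. A last use of Step 3 gives $\sigma\cup\chi\in N(x)$. ∎

### 4.2 The Countermodel

**Definition 4.2 (The Frame $\mathcal G$).** Let $S=\{s_{y,z}\mid y,z\in\mathbb N,\ |y-z|=2\}$, and let $W$ be the disjoint union of $\mathbb N$, $S$ and $\{e,m,n,v,r\}$. A set $Y\subseteq W$ is admissible iff $Y\cap\mathbb N$ is finite or cofinite in $\mathbb N$. Put
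$$\pi(0)=n,\qquad\pi(1)=e,\qquad\pi(x)=x-2\ \text{ for }x\ge2,\qquad L=(W\setminus\mathbb N)\cup\{1\}.$$
Let $N(e)=\emptyset$ and $N(m)=N(n)=\mathcal A$. At the other worlds, $N$ is the union of the two parts in Table 2.

| World | Convex part | Isolated part |
|---|---|---|
| $x\in\mathbb N$ | $[m\mid v,\ \{n,\pi(x)\}]$ | empty |
| $r$ | $[\emptyset\mid v,\ S\cup\{r\}]$ | empty |
| $s_{y,z}$ | $[y\mid z,\ \{e,m\},\ \{e,v\}]$ | $[\{m,n\}\mid\{e,z\}]$ |
| $v$ | $[L\mid 0,\ \mathbb N\setminus\{0,1\}]$ | the members of $[\{m,n,v\}\mid\mathbb N\cup\{e\}]$ that meet $S$ |

*Table 2: The neighborhoods of $\mathcal G$.*

For admissible $Y$, the set $\Box Y\cap\mathbb N$ is $\emptyset$, $\mathbb N$, or $\{x\mid\pi(x)\notin Y\}$. So $\Box Y$ is admissible, and $\mathcal G$ is a general frame.

Intuitively, a fixed point of $\Phi$ would have to contain the odd numbers and omit the even ones. Every admissible candidate departs from this pattern somewhere, and a world $s_{y,z}$ records where.

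**Lemma 4.3.** *Let $Y$ be admissible.*

1. *$\Box Y$ contains $m$ and $n$ and omits $e$.*
2. *If $v\in\Box Y$, then $\Box Y$ is disjoint from $\mathbb N\cup\{r\}$.*
3. *If $v\in\Box Y$, then $\Box Y$ meets $S$.*

*Proof.* Part 1 is immediate. For part 2, every member of $N(v)$ contains $v$ and $n$ and meets $S$. So it meets all the negative neighborhoods of $r$ and of each $x\in\mathbb N$.

For part 3, if $Y$ is in the isolated part of $N(v)$, then it is in the isolated part of every $N(s_{y,z})$. So let $Y$ be in the convex part. It suffices to find $y\in Y$ and $z\notin Y$ in $\mathbb N$ with $|y-z|=2$, for then $Y\in N(s_{y,z})$.

Suppose there are none. Since $1\in Y$, all odd numbers are in $Y$. Then $Y$ meets $\mathbb N\setminus\{0,1\}$, so $0\notin Y$, and hence no even number is in $Y$. This contradicts admissibility. ∎

**Lemma 4.4.** *$\mathcal G$ validates $\mathtt K$ and $\mathtt 4$.*

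*Proof.* Both properties are trivial at $e$, $m$ and $n$.

For $\mathtt K$ we use Lemma 3.2. At $s_{y,z}$, every neighborhood omits $e$ or $z$, and those in the isolated part omit both. At $v$, every neighborhood omits some natural number, and those in the isolated part omit all of them. So the isolated parts have no partners.

For $\mathtt 4$, let $Y\in N(w)$. We show $\Box Y\in N(w)$, using Lemma 4.3 throughout.

- If $w\in\mathbb N\cup\{r\}$, then $\Box Y$ omits $v$ and contains $m$, so it is in $N(w)$.
- If $w=v$, then $\Box Y$ is in the isolated part of $N(v)$.
- If $w=s_{y,z}$ and $z\notin\Box Y$, then $\Box Y$ is in the isolated part of $N(w)$.

It remains to consider $w=s_{y,z}$ with $z\in\Box Y$. Here $\Box Y$ omits both $e$ and $v$, so it suffices to show $y\in\Box Y$. Since $Y\in N(z)$, we have $m\in Y$. If $v\notin Y$, then $Y\in N(y)$ and we are done.

So assume $v\in Y$. Then $Y\in N(z)$ gives $n\notin Y$ and $\pi(z)\notin Y$. As $n\notin Y$, the set $Y$ is in the convex part of $N(w)$. As $m,v\in Y$, this means that $y\in Y$ and $z\notin Y$. Thus $y\neq\pi(z)$, so $y=z+2$ and $\pi(y)=z$. Now $Y$ contains $m$ and is disjoint from $\{n,\pi(y)\}$, so $Y\in N(y)$. ∎

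**Lemma 4.5.** *$\mathtt{FIX}$ is not valid on $\mathcal G$.*

*Proof.* Interpret $\mathsf d,\mathsf m,\mathsf n,\mathsf v$ as $\mathbb N,\{m\},\{n\},\{v\}$. Every $N(x)$ with $x\in\mathbb N$ contains $-\{v\}$ and $\{v,m\}$, so $\delta=\mathbb N$.

The set $-(\mathbb N\cup\{n\})$ is in $N(x)$ iff $x\neq1$, and $-\{n\}$ is in $N(x)$ iff $x=0$. Hence $\lambda=L$ and $\mu=-\{0\}$. Both $\mu$ and $-\mu\cup\lambda=L\cup\{0\}$ are in $N(v)$. So $\sigma=\{v\}$, and it follows that $r\in\rho$.

Every $N(s_{y,z})$ contains $\mathbb N$ but not $\emptyset$, so $\eta$ is false throughout $S$. It is also false at $r$, because $r\in\rho$ and $-\mathbb N\notin N(r)$. Thus $\eta$ is disjoint from $S\cup\{r\}$, which gives $\eta\in N(r)$ and $r\in\chi$.

Finally, $\sigma\cup\chi$ contains both $v$ and $r$, so it is not in $N(r)$. Hence $\mathtt{FIX}$ is false at $r$. ∎

Lemmas 4.4 and 4.5 show that $\mathtt{FIX}\notin\mathbf{EK4}$. Proposition 4.1 applies to all full frames and all finite general frames. By Stone representation, it also applies to all complete Boolean algebras with an operation satisfying $\mathtt K$ and $\mathtt 4$. We have proved the following.

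**Theorem 4.6.** *$\mathbf{EK4}$ is not the logic of any class of neighborhood frames, or of any class of complete Boolean algebras with a unary operation. In particular, it is not canonical and does not have the finite model property.*

It follows that the finite model property cannot be dropped from the hypotheses of Surendonk's theorem on even axioms [13].

## 5 Undecidability

We now use convex families to define a normal modality whose accessibility relation is transitive only under conditions of our choice. This is enough to compare the values of a counter at different times.

### 5.1 A Normal Bundled Modality

Let $\mathsf e_1,\mathsf e_2,\mathsf g$ be colors and $\theta$ a formula. Define
$$\begin{aligned}
\bigcirc\phi&:=\Box(\neg\mathsf e_1\wedge(\mathsf e_2\vee\phi)), &\quad \tau(\mathsf g,\theta)&:=\mathsf g\wedge\beta\wedge\bigcirc\neg\theta,\\
\beta&:=\Box\neg\mathsf e_1\wedge\Box\neg\mathsf e_2, & \gamma(\mathsf g,\theta)&:=\beta\wedge\Box\neg\tau(\mathsf g,\theta).
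\end{aligned}$$

**Lemma 5.1.** *The following hold in $\mathbf{EK4}$.*

1. *If $\vdash\phi_1\wedge\dots\wedge\phi_k\to\phi$, where $k\ge0$, then $\vdash\beta\wedge\bigcirc\phi_1\wedge\dots\wedge\bigcirc\phi_k\to\bigcirc\phi$.*
2. *$\vdash\gamma(\mathsf g,\theta)\wedge\bigcirc\phi\to\bigcirc\bigcirc(\theta\to\phi)$.*

*Proof.* We argue in a model on any general frame for $\mathbf{EK4}$. Write $\widehat X=-\mathsf e_1\cap(\mathsf e_2\cup X)$, so that $\bigcirc X=\Box\widehat X$.

For part 1, the sets $-\mathsf e_1,\widehat{\phi_1},\dots,\widehat{\phi_k}$ all include $\mathsf e_2$, so they are partners of $-\mathsf e_2$. Their intersection with $-\mathsf e_2$ is included in $\widehat\phi$, and $\widehat\phi\subseteq-\mathsf e_1$. Now apply Lemma 3.3.

For part 2, let the antecedent be true at $x$. Put $\tau=\tau(\mathsf g,\theta)$ and $Y=\bigcirc(\theta\to\phi)$. Part 1 gives both $x\in Y$ and $\tau\subseteq Y$. By $\mathtt 4$, $Y\in N(x)$.

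The neighborhood $-\tau$ of $x$ thus has the partners $Y$, $-\mathsf e_1$ and $-\mathsf e_2$ in $N(x)$. The intersection of these four sets is included in $\widehat Y$, and $\widehat Y\subseteq-\mathsf e_1$. By Lemma 3.3, $\widehat Y\in N(x)$. ∎

For maximally $\mathbf{EK4}$-consistent sets $\Delta$ and $\Theta$, write $\Delta\rhd\Theta$ if $\bigcirc\phi\in\Delta$ always implies $\phi\in\Theta$.

**Corollary 5.2.**

1. *If $\beta\wedge\neg\bigcirc\neg\phi\in\Delta$, then $\Delta\rhd\Theta$ for some $\Theta$ containing $\phi$.*
2. *If $\gamma(\mathsf g,\theta)\in\Delta$, $\Delta\rhd\Theta\rhd\Xi$ and $\theta\in\Xi$, then $\Delta\rhd\Xi$.*

*Proof.* By Lemma 5.1(1), the set $\{\phi\}\cup\{\psi\mid\bigcirc\psi\in\Delta\}$ in part 1 is consistent. For part 2, if $\bigcirc\phi\in\Delta$, then Lemma 5.1(2) gives $\theta\to\phi\in\Xi$, so $\phi\in\Xi$. ∎

### 5.2 Encoding Counter Machines

**Definition 5.3 (Machines).** A *machine* has a finite set $Q$ of states, an initial state $q_0$, a set $H\subseteq Q$ of halting states, and a map $\mathrm{tr}:Q\times\{0,1\}\to Q\times\{-1,0,1\}$. The second component of $\mathrm{tr}(q,0)$ is never $-1$. The *run* $(q_i,h_i)_{i\in\mathbb N}$ is given by $h_0=h_1=0$ and
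$$\mathrm{tr}(q_i,\min(h_i,1))=(q_{i+1},\ h_{i+2}-h_i).$$
The machine *halts* if some $q_i$ is in $H$.

This is a two-counter machine that visits its counters in turn. Every two-counter machine can be put in this form by inserting idle steps, so halting is undecidable [9]. By storing finitely much extra information in the states, we may assume that we are given maps $\mathrm{par}:Q\to\mathbb Z_2$ and $\mathrm{res}:Q\to\mathbb Z_4$ and a set $Q_0\subseteq Q$ such that
$$\mathrm{par}(q_i)=i\bmod2,\qquad\mathrm{res}(q_i)=h_i\bmod4,\qquad q_i\in Q_0\iff i\le1.$$
Write $i\approx j$ if $i$ and $j$ have the same parity and $|h_i-h_j|\le1$.

Take a letter $p_q$ for each state, a letter $o$ meaning that the current counter is zero, and a color $\mathsf g_c$ for each $c\in Q\cup\{*\}$. For $k\in\{-1,0,1\}$, let $\theta_q^k$ be the disjunction of those $p_{q'}$ with $\mathrm{par}(q')=\mathrm{par}(q)$ and $\mathrm{res}(q')=\mathrm{res}(q)+k$. Put
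$$\theta_q=\theta_q^{-1}\vee\theta_q^0\vee\theta_q^1,\qquad\theta_*=\bigvee_{q\in Q}p_q,\qquad\gamma_c=\gamma(\mathsf g_c,\theta_c).$$

Let $q^0$ and $q^1$ be the states occurring in $\mathrm{tr}(q,0)$ and $\mathrm{tr}(q,1)$. Let $\Gamma$ be the conjunction of the following formulas, for all $q\in Q$:

- (a) $p_q\to\gamma_q$;
- (b) $p_q\to(o\to\neg\bigcirc\neg p_{q^0})\wedge(\neg o\to\neg\bigcirc\neg p_{q^1})$;
- (c) $p_q\to(o\to\bigcirc(\theta^0_q\to o))\wedge\bigcirc(\theta^1_q\to\neg o)$;
- (d) $p_q\to o$, if $q\in Q_0$;
- (e) $\neg p_q$, if $q\in H$.

The formula associated with the machine is $\Psi:=\gamma_*\wedge\bigcirc\Gamma\wedge\neg\bigcirc\neg p_{q_0}$.

**Lemma 5.4.** *If the machine halts, then $\neg\Psi\in\mathbf{EK4}$.*

*Proof.* Suppose that $\Psi$ belongs to a maximally consistent set $\Delta_*$. We construct $\Delta_0\rhd\Delta_1\rhd\cdots$ such that $\Delta_*\rhd\Delta_i$ and $p_{q_i}\in\Delta_i$ for all $i$. Then every $\Delta_i$ contains $\Gamma$, so by (e) the machine does not halt.

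Corollary 5.2(1) gives $\Delta_0$. Assume that $\Delta_0,\dots,\Delta_l$ have been constructed.

*Claim 1: if $i<j\le l$ and $i\approx j$, then $\Delta_i\rhd\Delta_j$.* We have $\gamma_{q_i}\in\Delta_i$ and $\theta_{q_i}\in\Delta_j$. By Corollary 5.2(2), it suffices to find $i'$ with $\Delta_i\rhd\Delta_{i'}\rhd\Delta_j$. We use induction on $j-i$. If $j=i+2$, take $i'=i+1$.

Otherwise it suffices to find $i'$ with $i<i'<j$ and $i\approx i'\approx j$. If $i+2\approx j$, take $i'=i+2$. If not, then $h_i$ lies strictly between $h_{i+2}$ and $h_j$. The counter changes by at most one at each visit, so $h_{i'}=h_i$ for some $i'$ of the same parity with $i+2<i'<j$.

*Claim 2: $o\in\Delta_l$ iff $h_l=0$.* For $l\le1$ this follows from (d), so let $l\ge2$. If $h_l=0$, let $i=l\bmod2$. Then $o\in\Delta_i$ by (d), $\Delta_i\rhd\Delta_l$ by Claim 1, and $\theta^0_{q_i}\in\Delta_l$. So $o\in\Delta_l$ by (c).

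If $h_l>0$, there is $i<l$ of the same parity with $h_i=h_l-1$. Then $\Delta_i\rhd\Delta_l$ and $\theta^1_{q_i}\in\Delta_l$, so $\neg o\in\Delta_l$ by (c).

By Claim 2, (a), (b) and Corollary 5.2(1), there is $\Delta_{l+1}$ containing $p_{q_{l+1}}$ with $\Delta_l\rhd\Delta_{l+1}$. Since $\gamma_*\in\Delta_*$ and $\theta_*\in\Delta_{l+1}$, Corollary 5.2(2) gives $\Delta_*\rhd\Delta_{l+1}$. ∎

For the converse, we turn the run into a full frame.

**Definition 5.5 (The Frame of the Run).** Let $M=\mathbb N\cup\{*\}$, with labels $\ell(i)=q_i$ and $\ell(*)=*$. Put
$$R(*)=M,\qquad R(i)=\{i+1\}\cup\{j\ge i\mid i\approx j\}.$$
Let $W$ consist of $M$, two worlds $e_1,e_2$, and a world $v_c$ for each $c\in Q\cup\{*\}$.

The letter $p_q$ is true exactly at those $i\in\mathbb N$ with $q_i=q$, and $o$ exactly at those with $h_i=0$. The colors $\mathsf e_1,\mathsf e_2,\mathsf g_c$ denote $\{e_1\},\{e_2\},\{v_c\}$. Let $L_c=\{v_c\}\cup(M\setminus\theta_c)$.

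Call $Y\subseteq W$ *$c$-stable* if, whenever $w\in M$, $\ell(w)=c$, $R(w)\subseteq Y$, $t\in R(w)$ and $v_{\ell(t)}\in Y$, we have $R(t)\subseteq Y$. All sets are admissible, $N(e_1)=N(e_2)=\emptyset$, and the other neighborhoods are given by Table 3.

| World | Convex part | Isolated part |
|---|---|---|
| $w\in M$ | $[R(w)\mid e_1,\ e_2,\ v_{\ell(w)}]$ | $[w\mid\{e_1,e_2,v_{\ell(w)}\}]$ |
| $v_c$ | $[L_c\mid e_1,\ e_2]$ | the $c$-stable members of $[v_c\mid\{e_1,e_2\}]$ |

*Table 3: The neighborhoods of the frame of the run.*

The next lemma is proved in Appendix A.

**Lemma 5.6.** *The frame of the run validates $\mathtt K$, $\mathtt 4$, $\mathtt C$ and $\mathtt T$.*

**Lemma 5.7.** *If the machine does not halt, then $\Psi$ is true at $*$.*

*Proof.* Every set $\widehat\phi$ contains $e_2$ and omits $e_1$. So $\bigcirc\phi$ is true at $w\in M$ iff $R(w)\subseteq\phi$, and it is true at $v_c$ iff $L_c\subseteq\phi$.

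The formula $\beta$ is true at all these worlds, and $\theta_c$ is false on $L_c$. Hence $\tau(\mathsf g_c,\theta_c)=\{v_c\}$. It follows that $\gamma_{\ell(w)}$ is true at each $w\in M$.

We check that $\Gamma$ is true throughout $M$. At $*$ all the $p_q$ are false, so this is trivial. At $i\in\mathbb N$, we have just verified (a), and (b) holds because $i+1\in R(i)$. For (c), if $j\in R(i)$ satisfies $\theta^k_{q_i}$ with $k\in\{0,1\}$, then $i\approx j$ and $h_j-h_i\equiv k\pmod4$, so $h_j=h_i+k$. Clause (d) holds because $h_0=h_1=0$, and (e) holds because the machine does not halt.

Finally, $p_{q_0}$ is true at $0\in R(*)$. ∎

Let $\mathbf L$ be a set of formulas as in the following theorem. By Lemmas 5.4, 5.6 and 5.7, $\neg\Psi\in\mathbf L$ iff the machine halts.

**Theorem 5.8.** *Let $\mathbf L$ be any set of formulas that includes $\mathbf{EK4}$ and is valid on all neighborhood frames for $\mathbf{ECKT4}$. Then $\mathbf L$ is undecidable. In particular, every logic between $\mathbf{EK4}$ and $\mathbf{ECKT4}$ is undecidable, and so is the set of formulas valid on all neighborhood frames for $\mathbf{EK4}$.*

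By Harrop's argument [6], a finitely axiomatizable logic with the finite model property is decidable. Since $\mathtt T$ implies both $\neg\Box\bot$ and $\Box p\to\neg\Box\neg p$, we obtain the following.

**Corollary 5.9.** *Every extension of $\mathbf{EK4}$ by a subset of $\{\mathtt C,\ \mathtt T,\ \neg\Box\bot,\ \Box p\to\neg\Box\neg p\}$ is undecidable and lacks the finite model property.*

## 6 Conclusion

We have shown that $\mathbf{EK4}$ is incomplete, is undecidable, and lacks the finite model property. Adding the single axiom $\Box\top$ removes all three defects, since it gives $\mathbf{K4}$. The reason is that $W$ is a partner of every set. Once $W$ is a neighborhood, no isolated part can remain and all negative bounds disappear.

Some questions are left open. The first is whether $\mathbf{ECK4}$ and $\mathbf{EKT4}$ are complete. Theorem 5.8 covers these logics, but the frame $\mathcal G$ validates neither $\mathtt C$ nor $\mathtt T$.

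The second concerns the set of formulas valid on all neighborhood frames for $\mathbf{EK4}$. We know that it is undecidable and properly includes $\mathbf{EK4}$, but not whether it is recursively enumerable.

Finally, it would be interesting to know whether adding $\mathtt 4$ to the minimal convex logic of [4] already leads to incompleteness.

## A Proof for Lemma 5.6

We first show that, for all $w\in M$ and $t\in R(w)$,
$$R(t)\subseteq R(w)\cup L_{\ell(w)}.\tag{2}$$
This is trivial for $w=*$. So let $w=i$ and $t=j$, and let $l\in R(j)$ satisfy $\theta_{q_i}$. Then $l\ge i$, the numbers $l$ and $i$ have the same parity, and $h_l-h_i\not\equiv2\pmod4$.

If $j$ has the same parity as $i$, then $i\approx j\approx l$. So $|h_l-h_i|\le2$, and hence $|h_l-h_i|\le1$. Otherwise $j=i+1$ and $l=i+2$. In both cases $l\in R(i)$, which proves (2).

By (2), every superset of $L_c$ is $c$-stable. Hence every member of $N(v_c)$ is $c$-stable. Also, $c$-stability is preserved under intersections.

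*Axiom $\mathtt T$.* Every neighborhood of a world contains that world, since $w\in R(w)$ and $v_c\in L_c$.

*Axiom $\mathtt K$.* At $w\in M$, every neighborhood omits one of $e_1,e_2,v_{\ell(w)}$, and those in the isolated part omit all three. At $v_c$, the same holds with $e_1,e_2$. So Lemma 3.2 applies.

*Axiom $\mathtt C$.* The convex parts are closed under intersection. The intersection of a member of an isolated part with any neighborhood of the same world is again in the isolated part. At $v_c$, this uses the two observations on stability above.

*Axiom $\mathtt 4$.* Every set $\Box Y$ omits $e_1$ and $e_2$. We claim that, for $w\in M$,
$$\text{if }w\in\Box Y\text{ and }v_{\ell(w)}\in\Box Y,\text{ then }R(w)\subseteq\Box Y.\tag{3}$$

Let $c=\ell(w)$. Since $Y\in N(v_c)$, we have $v_c\in Y$. So $Y$ is in the convex part of $N(w)$, and $R(w)\subseteq Y$. Let $t\in R(w)$. There are three cases.

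- Suppose $Y$ is in the convex part of $N(v_c)$. Then $R(t)\subseteq Y$ by (2), and $Y$ omits $e_1$ or $e_2$. So $Y$ is in the convex part of $N(t)$.
- Suppose $Y$ is in the isolated part of $N(v_c)$ and $v_{\ell(t)}\in Y$. Then $R(t)\subseteq Y$ by stability, so again $Y$ is in the convex part of $N(t)$.
- Suppose $Y$ is in the isolated part of $N(v_c)$ and $v_{\ell(t)}\notin Y$. Since $t\in Y$, the set $Y$ is in the isolated part of $N(t)$.

In each case $t\in\Box Y$, which proves (3).

Now let $Y\in N(w)$ with $w\in M$. If $v_{\ell(w)}\notin\Box Y$, then $\Box Y$ is in the isolated part of $N(w)$. Otherwise it is in the convex part, by (3).

Finally, let $Y\in N(v_c)$. Then $v_c\in\Box Y$. Applying (3) to the world $t$ in the definition of stability shows that $\Box Y$ is $c$-stable. So $\Box Y$ is in the isolated part of $N(v_c)$. ∎
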